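\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\uloc}{\mathrm{uloc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The largest critical uniqueness class]{The largest critical class of regularity and uniqueness for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Résumé:} Une solution faible appartenant à $L^p_{\rm loc}$, $p>2$, est régulière dès que sa moyenne sur chaque petit cylindre parabolique de rayon $\rho$ est majorée par $\varepsilon/\rho$. Nous en déduisons un critère d'unicité et montrons que ces deux résultats sont faux pour $p=2$.\bigskip

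\noindent\textbf{Abstract:} R.~May \cite{May} obtained uniqueness and regularity of weak solutions in $L^{\frac2{1-r}}_tB^{-r,\infty}_\infty\cap L^p_tL^q_x$ for $q\ge d$ and $p\geq\frac4{1+r}$. We prove that a weak solution in $L^p_{\rm loc}$, $p>2$, is regular as soon as its mean value on every small parabolic cylinder of radius $\rho$ is at most $\varepsilon/\rho$, and that the Cauchy problem has at most one such mild solution. This condition follows from smallness in \emph{any} Banach space of space-time distributions that is invariant under translations and scaling. Both results fail for $p=2$. In particular, for $0<r<1$ and $2\le q<\infty$, May's space is a uniqueness class if and only if $p>2$.

\section{Introduction and statement of results}

We study the Navier--Stokes system in dimension $d\ge2$,
\begin{equation}
\partial_tu-\Delta u+\dv(u\otimes u)+\nabla P=0,\qquad \dv u=0,\qquad u(0)=u_0, \tag{NS}
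\end{equation}
with velocity $u$ and pressure $P$. Our solutions are not required to have finite energy or to satisfy any energy inequality.

\begin{definition}
A \emph{weak solution} in an open set $\Omega\subset\R\times\R^d$ is a field $u\in L^2_{\rm loc}(\Omega)$ that satisfies the first two equations of (NS) in $\mathcal D'(\Omega)$ for some distribution $P$. A weak solution on $]0,T[$ with initial value $u_0$ is a weak solution in $]0,T[\times\R^d$ that belongs to $L^2_{\rm loc}([0,T[\times\R^d)\cap C([0,T[,\mathcal S')$ and equals $u_0$ at $t=0$.
\end{definition}

Such solutions are not unique in general \cite{BV,CL}. Recent preprints \cite{HWY,HQSZ} show the same for the solutions of Leray \cite{Ler}. The positive results assume that $u$ belongs to a \emph{critical} space, one that is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$. This space has been enlarged many times. For uniqueness, we mention Fabes, Jones and Rivière \cite{FJR}, Furioli, Lemarié-Rieusset and Terraneo \cite{FLT}, Chemin \cite{Che}, Lemarié-Rieusset \cite{Lem07}, and Chen, Miao and Zhang \cite{CMZ}. For regularity, we mention Serrin \cite{Ser}, O'Leary \cite{OL}, Kozono and Shimada \cite{KS}, and Cheskidov and Shvydkoy \cite{CS}. Our starting point is the result of May below.

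\begin{notation}
For $0<r<1$ we set $\mathcal P_{r,T}=L^{\frac2{1-r}}([0,T],B^{-r,\infty}_\infty)$, and $\mathcal P_{1,T}=C([0,T],B^{-1,\infty}_\infty)$. We write $L^p_TL^q$ for $L^p([0,T],L^q(\R^d))$.
\end{notation}

\begin{theorem}[{\cite[Theorems 3 and 4]{May}}]\label{th1}
Let $0<r\le1$, $d\le q<\infty$ and $p\ge\frac4{1+r}$, with $p>2$. A weak solution in $L^p_TL^q\cap\mathcal P_{r,T}$ is smooth for $t>0$ and is determined, within this class, by its initial value.
\end{theorem}

This raises two questions. How much of the auxiliary hypothesis $L^p_TL^q$ is needed? And how far can the critical space be enlarged? We begin with the first.

\begin{theorem}\label{th2}
Let $0<r<1$, $2\le p\le\infty$ and $2\le q<\infty$. Then $L^p_TL^q\cap\mathcal P_{r,T}$ is a uniqueness class for weak solutions if and only if $p>2$. When $p>2$, these solutions are smooth for $t>0$, and the two solutions being compared may have different exponents $(p,q,r)$.

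The positive assertions also hold for $r=1$ and $p,q>2$, for solutions with values in the closure of $L^\infty$ in $B^{-1,\infty}_\infty$. This last condition is automatic when $q\ge d$.
\end{theorem}

Thus, for $r<1$, finite kinetic energy suffices in every dimension, with no assumption on $\nabla u$. To answer the second question we replace norms by mean values.

\begin{notation}
For $z=(t,x)$ let $Q_\rho(z)=\,]t-\rho^2,t[\times B(x,\rho)$, and let $Q_\rho=Q_\rho(0)$. Fix a bounded function $\phi\ge0$ with integral $1$, even in $x$ and vanishing outside $]0,1[\times B(0,1)$. Put $\phi_\rho=\rho^{-d-2}\phi(t/\rho^2,x/\rho)$ and
\[
[u]_\rho=\phi_\rho*u,\qquad
\kappa(u)=\limsup_{\rho\to0}\ \sup_{Q_\rho(z)\subset\,]0,T[\times\R^d}\rho\,\big|[u]_\rho(z)\big| .
\]
\end{notation}

One may take $\phi$ constant on its cylinder, in which case $[u]_\rho(z)$ is the ordinary mean of $u$ on $Q_\rho(z)$. The absolute value stands \emph{outside} the integral, so cancellations in both space and time are allowed. Mild solutions and the space $L^p_\uloc$ are defined in Section~2.

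\begin{theorem}\label{th3}
For every $p>2$ there is $\varepsilon_p'>0$ with the following property. Let $u\in L^p_\uloc(]0,T[\times\R^d)$ be a mild solution with $\kappa(u)<\varepsilon'_p$. Then $u$ is smooth and bounded on $[t_0,T]\times\R^d$ for every $t_0>0$, and
\begin{equation}\label{rate}
\limsup_{t\to0}\sqrt t\,\|u(t)\|_\infty\le C\kappa(u)^{1/3}.
\end{equation}
Two such solutions with the same initial value coincide.
\end{theorem}

This follows from our main result, which is local and involves neither the pressure nor the energy.

\begin{theorem}\label{th4}
For every $p>2$ there is $\varepsilon_p>0$ with the following property. Let $u\in L^p(Q_1)$ be a weak solution in $Q_1$ such that
\begin{equation}\label{hyp}
\big|[u]_\rho(z)\big|\le\frac{\varepsilon_p}{\rho}\qquad\text{whenever }Q_\rho(z)\subset Q_1 .
\end{equation}
Then
\[
\|u\|_{L^p_tL^\infty_x(Q_{1/2})}\le C_p\big(1+\|u\|_{L^p_tL^1_x(Q_1)}\big),
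\]
and all the space derivatives of $u$ belong to $L^p_tL^\infty_x(Q_{1/2})$.
\end{theorem}

No time regularity can be expected here, because of Serrin's solutions $a(t)\nabla h(x)$ with $h$ harmonic. The next statement explains our title.

\begin{corollary}\label{cor}
Let $X$ be any Banach space of vector fields on $\R\times\R^d$, continuously embedded in $\mathcal D'$, whose norm is invariant under translations and under $u\mapsto\lambda u(\lambda^2t,\lambda x)$. Then Theorems \ref{th3} and \ref{th4} remain true if the hypothesis on mean values is replaced by the following one: $u$ is the restriction of an element of $X$ of norm at most $\varepsilon(p,X)$.
\end{corollary}

This covers at once the critical Lebesgue, Lorentz and parabolic Morrey spaces, and the critical Besov and Chemin--Lerner spaces of negative index, including $L^\infty_t\dot B^{-1,\infty}_\infty$. Finally, the restriction $p>2$ cannot be removed.

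\begin{theorem}\label{th5}
For every $\varepsilon>0$ there is a mild solution $u$ on $]0,1[$ with $u_0=0$, smooth for $t>0$, such that:
\begin{enumerate}
\item $u\in L^2_1L^q\cap\mathcal P_{r,1}$ for all $2\le q<\infty$ and all $0<r<1$;
\item $\sqrt t\,\|u(t)\|_\infty\le\varepsilon$, and $\sqrt t\,\|u(t)\|_\infty\to0$ as $t\to0$;
\item for some ball $B$ and every $\tau>0$, $u\notin L^2(]0,\tau[,L^\infty(B))$.
\end{enumerate}
\end{theorem}

By (2), $\kappa(u)=0$, so Theorem \ref{th3} fails for $p=2$. Extended by zero to $t<0$, $u$ is a weak solution with $|[u]_\rho|\le C\varepsilon/\rho$. After rescaling, (3) shows that Theorem \ref{th4} also fails for $p=2$.

\begin{remark}
A field in $L^2_tL^\infty_x$ satisfies \eqref{hyp} on all sufficiently small cylinders. Theorem \ref{th4} therefore \emph{characterizes} the regular points of weak solutions in $L^p_{\rm loc}$, $p>2$. To our knowledge it is new even for Leray solutions. The closest criteria \cite{KS,CS,SZ} concern solutions with an energy inequality and measure $u(t)$ in a Besov space at each time. For the local regularity of distributional solutions, see also \cite{Gal}.

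Our proof is a parabolic version of Hedberg's argument \cite{Hed}. It can be viewed as a pointwise form of the refined Sobolev inequality \cite{GMO} used in \cite{Lem07,May}. A parabolic Hedberg inequality with Morrey norms is used in \cite{Lem16}. Corollary \ref{cor} transposes to space-time Meyer's observation \cite{Mey} that $\dot B^{-1,\infty}_\infty$ is the largest critical space of initial values.
\end{remark}

\begin{remark}
Theorem \ref{th5} uses the inverse cascade of Coiculescu and Palasek \cite{CP} and of Cheskidov, Dai and Palasek \cite{CDP}, in which $\sqrt t\|u(t)\|_\infty$ is not small. We replace each wave by many small lacunary waves, as in \cite{BP,Yon}. Non-uniqueness in critical Besov spaces is studied in \cite{Fuj,CH} and, for solutions that are smooth at positive times, in \cite{CLY}, which is the closest work. We make no claim of priority for non-uniqueness in such spaces as such. What we need is that smallness in them is compatible with $u\in L^2_tL^q_x$.
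\end{remark}

\begin{remark}
Our results do not bear on large critical norms. In view of \cite{HWY,HQSZ}, some smallness is necessary in Theorem \ref{th3}. Corollary \ref{cor} does not include seminorms that vanish on constants, such as that of $L^2_t\mathrm{BMO}$. We do not treat the case $r=1$, $q=2$ of Theorem \ref{th2}.
\end{remark}

Section 2 collects standard facts and proves Corollary \ref{cor}. In Section 3 we deduce Theorems \ref{th2} and \ref{th3} from Theorems \ref{th4} and \ref{th5}, which are proved in Sections 4 and 5.

\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item $(a\otimes b)_{ij}=a_ib_j$ and $(\dv F)_i=\sum_j\partial_jF_{ij}$. For $z=(t,x)$ we put $\|z\|=\sqrt{|t|}+|x|$.
\item For $n\in\mathbb Z^d$, $I_n=n+[0,1[^d$. The space $L^p_\uloc(]t_0,T[\times\R^d)$ is defined by $\sup_n\|u\|_{L^p(]t_0,T[\times I_n)}<\infty$.
\item $M_t$ and $M_x$ are the Hardy--Littlewood maximal operators in $t$ and in $x$, and $M=M_tM_x$. They are bounded on $L^a$ for $a>1$.
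\item $A\lesssim B$ means $A\le CB$. All constants may depend on $d$ and $\phi$.
\end{enumerate}

\subsection{Mild solutions}
Let $\PP$ be the Leray projector. The operator $e^{t\Delta}\PP\dv$ is the convolution with a kernel $\mathcal K(t)$ that satisfies $|\nabla^m\mathcal K(t,x)|\lesssim\|(t,x)\|^{-d-1-m}$. Set
\[
\LL F(t)=-\int_0^te^{(t-s)\Delta}\PP\dv F(s)\,ds,\qquad \B(u,v)=\LL(u\otimes v).
\]
The kernel bound gives, for $1\le q\le\infty$ and $t\le T$,
\begin{equation}\label{cubes}
\|\LL F(t)\|_{L^q(I_n)}\le C_T\sum_{m\in\mathbb Z^d}\frac1{(1+|n-m|)^{d+1}}\int_0^t\frac{\|F(s)\|_{L^q(I_m)}}{\sqrt{t-s}}\,ds ,
\end{equation}
where $C_T$ is bounded for $T\le1$.

\begin{definition}
A \emph{mild solution} on $]0,T[$ is a field $u\in L^2_\uloc(]0,T[\times\R^d)$ such that $u=e^{t\Delta}u_0+\B(u,u)$, where $u_0\in\mathcal S'$ is divergence free.
\end{definition}

For such a solution, \eqref{cubes} gives $e^{t\Delta}u_0\in L^1_\uloc$. By the smoothing of the heat flow, $e^{t\Delta}u_0$ is then bounded on $[t_0,T]\times\R^d$ for every $t_0>0$. The following facts are classical; see \cite{FLT}, \cite[Chapter 11]{Lem02} and \cite[Sections 3 and 4]{KNSS}.

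\begin{proposition}\label{classical}
\begin{enumerate}
\item Mild solutions are weak solutions. Weak solutions in $L^2_TL^q$, $2\le q<\infty$, are mild. A mild solution can be restarted at any positive time.
\item Bounded mild solutions are unique, and they are smooth after their initial time.
\item If $u$ is mild and $|u|\le A$ on $[t-A^{-2},t]\times\R^d$, then $|u(t,x)-u(z')|\lesssim A(A\rho)^{1/2}$ for $z'\in Q_\rho(t,x)$ and $A\rho\le\frac12$.
\end{enumerate}
\end{proposition}

\subsection{Critical spaces and mean values}
Let $(\Delta_j)_{j\ge-1}$ be the Littlewood--Paley operators, so that $\|f\|_{B^{s,\infty}_\infty}=\sup_j2^{js}\|\Delta_jf\|_\infty$. In this subsection and in the proof of Theorem \ref{th2}, we choose $\phi\in C_c^\infty$.

\begin{proposition}\label{means}
We have $\kappa(u)=0$ if $u\in\mathcal P_{r,T}$ with $0<r<1$. The same holds if $u\in\mathcal P_{1,T}$ takes its values in the closure of $L^\infty$.
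\end{proposition}

\begin{proof}
For $\psi\in C_c^\infty(\R^d)$, $r>0$ and $\rho\le1$, we have $\|\rho^{-d}\psi(\cdot/\rho)*f\|_\infty\lesssim\rho^{-r}\|f\|_{B^{-r,\infty}_\infty}$. Hence
\[
\rho\,|[u]_\rho(t,x)|\lesssim\rho^{-1-r}\int_{t-\rho^2}^t\|u(s)\|_{B^{-r,\infty}_\infty}ds\le\|u\|_{L^{\frac2{1-r}}(]t-\rho^2,t[,B^{-r,\infty}_\infty)} .
\]
For $r<1$ the right-hand side tends to zero with $\rho$, uniformly in $t$. For $r=1$, the field $u$ is a limit in $L^\infty_TB^{-1,\infty}_\infty$ of bounded fields, and $\kappa$ vanishes on bounded fields.
\end{proof}

\noindent\textbf{Proof of Corollary \ref{cor}.} The embedding $X\subset\mathcal D'$ gives $|[v]_1(0)|\le C_X\|v\|_X$. By invariance, $\rho|[v]_\rho(z)|\le C_X\|v\|_X$ for all $\rho$ and $z$. \qed

\section{Proof of Theorems \ref{th2} and \ref{th3}}

\subsection{Proof of Theorem \ref{th3}}
We treat regularity and uniqueness separately.

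\begin{proposition}\label{bounded}
Let $p>2$. Let $u$ be a mild solution that belongs to $L^p_\uloc(]t_0,T[\times\R^d)$ for every $t_0>0$. If $\kappa(u)$ is smaller than a constant depending on $p$, then $u$ is bounded on each $[t_0,T]\times\R^d$ and satisfies \eqref{rate}.
\end{proposition}

\begin{proof}
Fix $\kappa(u)<\kappa<\varepsilon_p$, and choose $\rho_0$ such that $\rho|[u]_\rho|\le\kappa$ for $\rho\le\rho_0$. Put
\[
N_s(t_0)=\sup_n\|u\|_{L^s(]t_0,T[,L^\infty(I_n))}.
\]
Theorem \ref{th4}, rescaled to cylinders of radius $\min(\rho_0,\sqrt{t_0/2})$, shows that $N_p(t_0)<\infty$ for every $t_0>0$. Write
\[
u=e^{t\Delta}u_0+\LL(1_{t<t_0}u\otimes u)+\LL(1_{t>t_0}u\otimes u).
\]
The first two terms are bounded for $t\ge2t_0$. By \eqref{cubes} and Young's inequality in time, $N_s(t_0)<\infty$ implies $N_{s'}(2t_0)<\infty$ whenever $\frac1{s'}>\frac2s-\frac12$. The quantity $\frac12-\frac1s$ can thus be almost doubled at each step. After finitely many steps we reach $s'=\infty$.

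Suppose now that $|u|\le A$ on $[t-A^{-2},t]\times\R^d$, with $A^{-1}\le\rho_0$ and $A^{-2}<t$. Take $\rho=\kappa^{2/3}/A$, with $\kappa$ small. Proposition \ref{classical}(3) gives
\begin{equation}\label{improve}
\|u(t)\|_\infty\le\kappa/\rho+CA(A\rho)^{1/2}\le C_0\kappa^{1/3}A .
\end{equation}
Let $T_0=\min(T,\rho_0^2)$ and $\tau>0$, and set
\[
S=\sup_{\tau<t\le T_0}\sqrt{t-\tau}\,\|u(t)\|_\infty<\infty.
\]
For $\tau<t\le T_0$, we may apply \eqref{improve} with $A=2\max(S,1)/\sqrt{t-\tau}$. This gives $S\le2C_0\kappa^{1/3}\max(S,1)$. If $2C_0\kappa^{1/3}<1$, it follows that $S\le2C_0\kappa^{1/3}$. Let $\tau\to0$, and then $\kappa\to\kappa(u)$.
\end{proof}

\begin{proposition}\label{unique}
For every $\alpha>0$ there is $\eta_\alpha>0$ with the following property. Let $u_1,u_2$ be mild solutions with the same initial value, bounded on each $[t_0,T]\times\R^d$. Assume that, for $i=1,2$,
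\[
\limsup_{t\to0}\sqrt t\,\|u_i(t)\|_\infty<\eta_\alpha,\qquad\sup_n\int_0^Tt^{-\alpha}\|u_i(t)\|_{L^2(I_n)}^2dt<\infty .
\]
Then $u_1=u_2$.
\end{proposition}

\begin{proof}
Let $F=u_1\otimes u_1-u_2\otimes u_2$, so that $u_1-u_2=\LL F$. On some interval $]0,T_0]$ with $T_0\le1$, we have $|F|\le2\eta_\alpha t^{-1/2}|\LL F|$. The quantity
\[
\mathcal N=\sup_n\int_0^{T_0}t^{-\alpha}\|F(t)\|_{L^1(I_n)}dt
\]
is finite. Moreover,
\[
\int_s^\infty t^{-\frac12-\alpha}(t-s)^{-\frac12}dt=c_\alpha s^{-\alpha},\qquad c_\alpha<\infty.
\]
Hence \eqref{cubes} and Fubini's theorem give $\mathcal N\le Cc_\alpha\eta_\alpha\mathcal N$. For small $\eta_\alpha$ we obtain $F=0$, and so $u_1=u_2$ on $]0,T_0]$. Proposition \ref{classical}(2) extends the equality up to time $T$.
\end{proof}

If $u_i\in L^p_\uloc$, the weighted integrals are finite for $\alpha<1-\frac2p$, by Hölder's inequality. The two propositions therefore prove Theorem \ref{th3}. \qed

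\subsection{Proof of Theorem \ref{th2}}
Non-uniqueness for $p=2$ follows from Theorem \ref{th5} and scaling.

Let $p>2$, and let $u$ be a solution in one of the stated classes. It is mild, and $\kappa(u)=0$ by Proposition \ref{means}. When $r=1$ and $q\ge d$, the space $L^q$ lies in the closure of $L^\infty$; by continuity in time, so does every $u(t)$.

The weighted integral in Proposition \ref{unique} is finite for $\alpha<1-\frac2p$. It is therefore enough to find $b>2$ such that $u\in L^b_\uloc(]t_0,T[\times\R^d)$ for all $t_0>0$. Propositions \ref{bounded} and \ref{unique} then apply, whatever the exponents of the two solutions. If $q>2$, take $b=\min(p,q)$.

Suppose that $q=2$ and $r<1$. We may assume $p<4$. Choose $\sigma<1$ and $b>2$, close to $r$ and $2$ respectively, such that
\[
r(b-1)<\sigma,\qquad\frac2p-\frac{1-\sigma}2<1-\frac{(b-1)(1-r)}2=:\frac1s .
\]
Let $w=\B(u,u)$. Since $\|\mathcal K(t)\|_1\lesssim t^{-1/2}$ and $\|\nabla\mathcal K(t)\|_1\lesssim t^{-1}$, we have
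\[
\|\Delta_jw(t)\|_1\lesssim2^{-j\sigma}f(t),\qquad f(t)=\int_0^t(t-\tau)^{-\frac{1+\sigma}2}\|u(\tau)\|_2^2\,d\tau .
\]
Young's inequality gives $f\in L^s(0,T)$. On $]t_0,T[$ the field $u-w$ is bounded, so $\|\Delta_jw(t)\|_\infty\le2^{jr}g(t)$ with $g\in L^{\frac2{1-r}}$. Interpolating and summing over $j$, we obtain $\|w(t)\|_b^b\lesssim f(t)g(t)^{b-1}$. This is integrable on $]t_0,T[$ by Hölder's inequality. \qed

\section{Proof of Theorem \ref{th4}}

The proof uses three intermediate results. The first is a local representation formula that contains no pressure. We write $*_x$ for convolution in space only.

\begin{proposition}\label{rep}
There are $h\in C_c^\infty(B(0,1))$ and kernels $K$, $E$, with compact support in $[0,1[\times B(0,1)$ and smooth for $t>0$, with the following properties. The kernel $E$ is bounded together with its space derivatives, and
\begin{equation}\label{Kbound}
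|\partial_t^j\nabla^mK(z)|\le C_{j,m}\|z\|^{-d-1-m-2j}\qquad(t>0).
\end{equation}
For $R>0$, set
\[
K_R=R^{-d-1}K\Big(\frac t{R^2},\frac xR\Big),\quad E_R=R^{-d-2}E\Big(\frac t{R^2},\frac xR\Big),\quad h_R=R^{-d}h\Big(\frac xR\Big).
\]
Then every weak solution in $\Omega$ satisfies
\begin{equation}\label{formula}
u=K_R*(u\otimes u)+h_R*_xu+E_R*u
\end{equation}
at almost every $z$ such that $\overline{Q_R(z)}\subset\Omega$.
\end{proposition}

The second measures how far the first term of \eqref{formula} is from its mean value.

\begin{proposition}\label{kernel}
For $0<\rho\le R$ and $f\ge0$, we have $|K_R-\phi_\rho*K_R|*f\lesssim\rho\,Mf$.
\end{proposition}

The third is the only place where $p>2$ is needed to obtain the bound on $u$.

\begin{lemma}\label{iterate}
For $a>1$ there is $\theta_a>0$ with the following property. Let $F\in L^a(\R\times\R^d)$ and $G\in L^a(\R)$ be nonnegative, with $F\le\theta_aMF+G(t)$ almost everywhere. Then $\|F\|_{L^a_tL^\infty_x}\le2\|G\|_a$.
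\end{lemma}

We first show how these results imply the theorem.\medskip

\noindent\textbf{Proof of Theorem \ref{th4}.} Write $\varepsilon=\varepsilon_p\le1$. For $z=(t,x)\in Q_1$, let
\[
\delta(z)=\min(1-|x|,\sqrt{1+t}),\qquad\mu(t)=\|u(t)\|_{L^1(B(0,1))}.
\]
Define $F=\delta^{2d}|u|^2$, and extend $F$ and $\mu$ by zero. Then $F\in L^{p/2}$.

For almost every $z\in Q_1$, the formula \eqref{formula} holds for all dyadic $R<\delta(z)$, and $\mu(t)\le M_t\mu(t)$. Fix such a point, and a dyadic $R$ with $\delta(z)/8<R\le\delta(z)/4$. Let $g=h_R*_xu+E_R*u$. For $0<\rho\le R$, subtract from \eqref{formula} its convolution with $\phi_\rho$:
\[
u(z)=[u]_\rho(z)+(K_R-\phi_\rho*K_R)*(u\otimes u)(z)+g(z)-[g]_\rho(z).
\]
Only the values of $u$ in $Q_{2R}(z)$ occur here, and $\delta\ge\delta(z)/2$ on that cylinder. The last two terms are bounded by $CR^{-d}M_t\mu(t)$. By \eqref{hyp} and Proposition \ref{kernel},
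\[
|u(z)|\le\frac\varepsilon\rho+C\rho\,m+CR^{-d}M_t\mu(t),\qquad m:=\delta(z)^{-2d}MF(z).
\]
Choose $\rho=\min(R,\sqrt{\varepsilon/m})$. The first two terms are then at most $C\sqrt{\varepsilon m}+\varepsilon/R$. Multiplying by $\delta(z)^d$ and squaring, we obtain the pointwise inequality
\begin{equation}\label{key}
F\le C_1\varepsilon\,MF+G(t),\qquad G=C(1+M_t\mu)^2\,1_{]-1,0[},
\end{equation}
where $C_1$ depends only on $d$ and $\phi$. Take $\varepsilon_p\le\theta_{p/2}/C_1$. Lemma \ref{iterate} gives
\[
\|\delta^du\|_{L^p_tL^\infty_x(Q_1)}\le C_p(1+\|\mu\|_p).
\]
This proves the stated bound, and it shows that $u\in L^p_tL^\infty_x(Q_\lambda)$ for all $\lambda<1$.

Now fix $0<\gamma<1-\frac2p$. By \eqref{Kbound}, convolution with $K_R(t)$ maps $B^{s,\infty}_\infty$ into $B^{s+\gamma,\infty}_\infty$ with norm at most $Ct^{-(1+\gamma)/2}$. This function of $t$ lies in $L^{p/(p-1)}(0,1)$, and $L^{p/(p-1)}*L^{p/2}\subset L^p$. Moreover, $L^\infty$ and $B^{s,\infty}_\infty$ for $s>0$ are algebras, and all space derivatives of $g$ belong locally to $L^p_tL^\infty_x$.

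Consequently each application of \eqref{formula}, with $R$ small and after a cut-off, gains $\gamma$ space derivatives in $L^p_tL^\infty_x$ on a slightly smaller cylinder. Iterating completes the proof. \qed

\subsection{Proof of Proposition \ref{rep}}
Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $\Phi(t)=e^{t\Delta}\Gamma$. The function $\Phi$ is smooth on $\{t\ge0\}\setminus\{(0,0)\}$, and $\nabla\Phi$ is parabolically homogeneous of degree $1-d$. Take $\eta\in C_c^\infty(]-1,1[\times B(0,1))$ equal to $1$ near the origin, and let $\Theta=1_{t>0}\,\eta\Phi$. Then
\[
-\Delta(\partial_t-\Delta)\Theta=\delta_{(0,0)}-\delta_{t=0}\,h-E,
\]
where
\[
h=\delta_0+\Delta\big(\eta(0,\cdot)\Gamma\big),\qquad E=1_{t>0}\,\Delta(\partial_t-\Delta)(\eta\Phi).
\]
Both $h$ and $E$ vanish near the origin, so they have the stated properties.

The operator $\mathcal A=\nabla\dv-\Delta$ annihilates gradients and equals $-\Delta$ on divergence-free fields. Applying it to (NS) gives
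\[
-\Delta(\partial_t-\Delta)u=-\mathcal A\dv(u\otimes u).
\]
Convolve this identity with the compactly supported function $\Theta$. We obtain \eqref{formula} for $R=1$, where the entries of $K$ are linear combinations of third-order space derivatives of $\Theta$. These satisfy \eqref{Kbound} by homogeneity, and in particular they are integrable. The case of general $R$ follows by scaling. \qed

\subsection{Proof of Proposition \ref{kernel}}
The bounds \eqref{Kbound} hold for $K_R$ uniformly in $R$. By scaling we may therefore assume that $\rho=1$. The kernel $D=K_R-\phi*K_R$ vanishes for $t<0$. For $t>0$ we distinguish three regions.
\begin{itemize}
\item If $\|z\|\le8$, then $|D(z)|\lesssim\|z\|^{-d-1}$, because $\phi$ is bounded and $\|z\|^{-d-1}$ is locally integrable.
\item If $\|z\|>8$ and $t>1$, the convolution involves only positive times. Apply Taylor's formula. The term of first order in $x$ disappears because $\phi$ is even in $x$, and so $|D(z)|\lesssim\|z\|^{-d-3}$.
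\item If $\|z\|>8$ and $t\le1$, then $|D(z)|\lesssim|x|^{-d-1}$.
\end{itemize}
Let $\chi_{\tau,s}$ be the indicator function of $]0,\tau[\times B(0,s)$, divided by the measure of that set. The three bounds give
\[
|D|\lesssim\sum_{j\in\mathbb Z}2^{-|j|}\chi_{4^j,2^j}+\sum_{j\ge0}2^{-j}\chi_{1,2^j}.
\]
Since $\chi_{\tau,s}*f\lesssim Mf$ for all $\tau$ and $s$, the result follows. \qed

\subsection{Proof of Lemma \ref{iterate}}
Let $A$ bound both the norm of $M$ on $L^a(\R\times\R^d)$ and the norm of $M_t$ on $L^a(\R)$. Put $\theta=\theta_a=1/(2A)$. The operator $M$ is monotone and sublinear, and it acts as $M_t$ on functions of $t$ alone. By induction,
\[
F\le\theta^nM^nF+\sum_{k=0}^{n-1}\theta^kM_t^kG .
\]
The first term tends to zero in $L^a(\R\times\R^d)$. The sum is bounded by a function of $t$ alone, of norm at most $2\|G\|_a$. \qed

\section{Proof of Theorem \ref{th5}}

We construct successive generations of waves of increasing frequency. Through the term $\B$, each generation reproduces the preceding one. Their sum $U$ thus satisfies $U=\B(U,U)$ up to a small error, which a fixed point argument removes. Square-root cancellation between the waves of one generation is what keeps $U$ in $L^2_tL^q_x$.

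Put
\[
\|f\|_*=\|f\|_2+\|f\|_\infty,\qquad\|v\|_Y=\operatorname*{ess\,sup}_{0<t\le1}\frac{\|v(t)\|_*}{\log(e/t)},\qquad\HH S(t)=-e^{t\Delta}\PP\dv S .
\]
We write $f_N\approx g_N$ if $\|f_N-g_N\|_Y\to0$ as $N\to\infty$, all other data being fixed. A sufficient condition is
\begin{equation}\label{negl}
\|f_N(t)-g_N(t)\|_*\le C\min\big(1,(N\sqrt t)^{-1}\big).
\end{equation}
Below, $\xi$ and $k$ are orthogonal unit vectors, and $\partial_\xi$, $\partial_k$ are the derivatives in these directions.

\subsection{A single wave}

\begin{lemma}\label{osc}
\begin{enumerate}
\item If $\|F_N(t)\|_*\le CNe^{-N^2t}$, then $\LL F_N\approx0$.
\item If $S\in C_c^\infty$, then $\LL(2N^2e^{-2N^2t}S)\approx\HH S$.
\item Let $b\in C_c^\infty$ and $e\in\R^d$, and let $g$ be smooth and $2\pi$-periodic with mean zero. Set $S_N=b(x)g(Nk\cdot x)\,e\otimes\xi$. Then $\HH S_N\approx0$ and $\LL(N^2e^{-2N^2t}S_N)\approx0$.
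\end{enumerate}
\end{lemma}

\begin{proof}
We verify \eqref{negl} in each case. For (1), it follows from $\|\mathcal K(t)\|_1\lesssim t^{-1/2}$.

For (2), the function $f=\HH S$ is bounded and Lipschitz in $t$ for the norm $\|\cdot\|_*$. The difference of the two sides equals
\[
\int_0^t2N^2e^{-2N^2s}\big(f(t-s)-f(t)\big)ds-e^{-2N^2t}f(t),
\]
and its norm is $O(N^{-2}+e^{-2N^2t})$.

For (3), let $\tilde g$ be a periodic primitive of $g$. The field
\[
Z=N^{-1}(\xi\partial_k-k\partial_\xi)\big(b\,\tilde g(Nk\cdot x)\big)
\]
is divergence free, so we may replace $S_N$ by $S=S_N-e\otimes Z$. This matrix satisfies $\|S\|_*\lesssim N^{-1}$ and $\|\Delta S\|_*\lesssim N$. The second assertion now follows from (1). Also, $\|\HH S(t)\|_*\lesssim(N\sqrt t)^{-1}$. Finally, the identity
\[
S=e^{N^{-2}\Delta}S-\int_0^{N^{-2}}e^{s\Delta}\Delta S\,ds
\]
gives $\|\HH S(t)\|_*\lesssim1$.
\end{proof}

For $a\in C_c^\infty$, put $\psi=a\sin(Nk\cdot x)$, and define the divergence-free wave
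\begin{equation}\label{wave}
w=e^{-N^2t}\dv\big(\psi\,(\xi\otimes k-k\otimes\xi)\big).
\end{equation}
Its modulus differs from its leading part by a lower order term:
\[
\big|w-Ne^{-N^2t}a\cos(Nk\cdot x)\,\xi\big|\le e^{-N^2t}|\nabla a| .
\]

\begin{lemma}\label{onewave}
For every fixed bounded field $w'$,
\[
w\approx\HH\big(-\psi(\xi\otimes k+k\otimes\xi)\big),\quad\B(w,w)\approx\HH\big(\tfrac14a^2\xi\otimes\xi\big),\quad\B(w,w')+\B(w',w)\approx0 .
\]
\end{lemma}

\begin{proof}
We have
\[
w-e^{t\Delta}w(0)=\LL\big(e^{-N^2t}(N^2+\Delta)\psi\,(\xi\otimes k-k\otimes\xi)\big),
\]
and $\|(N^2+\Delta)\psi\|_*\lesssim N$. So $w\approx e^{t\Delta}w(0)$ by Lemma \ref{osc}(1). Moreover $\HH(\psi\,k\otimes\xi)\approx0$ by Lemma \ref{osc}(3). This gives the first relation.

The second follows from the three parts of Lemma \ref{osc}, since
\[
w\otimes w=\tfrac12N^2e^{-2N^2t}a^2\big(1+\cos(2Nk\cdot x)\big)\xi\otimes\xi+O(Ne^{-2N^2t})
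\]
in the norm $\|\cdot\|_*$. The third follows from Lemma \ref{osc}(1).
\end{proof}

\subsection{Construction of the generations}
Let $\Xi$ consist of the vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$ for $i<j$. Then $\sum_{\xi\in\Xi}\xi\otimes\xi=d\,\mathrm{Id}$. There are linear forms $\ell_\xi$, with $|\ell_\xi(R)|\le c|R|$, such that every symmetric matrix satisfies $R=\sum_\xi\ell_\xi(R)\,\xi\otimes\xi$. For each $\xi$ fix a unit vector $k_\xi\perp\xi$.

Fix also a smooth $2\pi$-periodic function $\chi$ such that $\chi^2$ has mean $1$, and whose support occupies a fraction at most $1/(8|\Xi|)$ of a period. Let $0<\eta<1$ be small.

We construct compact sets $A_m$ with nonempty interior and $|A_m|\le2^{-m}$, and smooth symmetric matrix fields $R_m$ supported in $A_m$. We start with $R_0=0$ and a ball $A_0$. Suppose that $A_m$ and $R_m$ are given.

\subsubsection*{First step: the envelopes}
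Choose $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on $A_m$. We require its support to lie within distance $2^{-m}$ of $A_m$ and to have measure at most $2^{1-m}$. Set
\[
\sigma_\xi=\zeta\Big(2c\sqrt{1+|R_m|^2}+\ell_\xi(R_m)\Big)^{1/2},\qquad b_\xi=b_{m,\xi}=2\sigma_\xi\,\chi(\lambda k_\xi\cdot x),
\]
and $A_{m+1}=\bigcup_\xi\supp b_\xi$.

The matrix $\sum_\xi\sigma_\xi^2\,\xi\otimes\xi-R_m$ is a scalar function times the identity, so $\HH$ annihilates it. Apply Lemma \ref{osc}(3) with $g=\chi^2-1$, and use the equidistribution of $\lambda k_\xi\cdot x$ modulo $2\pi$. We can thus take $\lambda$ so large that
\begin{equation}\label{env}
\Big\|\HH\Big(\tfrac14\sum_\xi b_\xi^2\,\xi\otimes\xi-R_m\Big)\Big\|_Y\le\eta2^{-m-1},\quad|A_{m+1}|\le2^{-m-1},\quad\|b_\xi\|_\infty\ge\sqrt c .
\end{equation}

\subsubsection*{Second step: the amplitudes}
Choose an integer $n=n_m$ so large that, for every $\xi$,
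\begin{equation}\label{amp}
n^{-1/2}\|b_\xi\|_\infty\le\eta,\qquad n\big(n^{-1/2}\|b_\xi\|_\infty\big)^{2+\frac1{m+1}}\le2^{-m}.
\end{equation}
Generation $m+1$ contains, for each $\xi$, exactly $n$ waves \eqref{wave} with directions $(\xi,k_\xi)$ and amplitude $a=b_\xi/\sqrt n$. We number the waves of all generations consecutively as $w_1,w_2,\dots$, with amplitudes $a_j$ and frequencies $N_j$.

Let $W_{m+1}$ be the sum of the waves of generation $m+1$. Put $U_{m+1}=U_m+W_{m+1}$, with $U_0=0$, and
\[
R_{m+1}=-\sum_\xi b_\xi\,G_\xi(k_\xi\cdot x)\,(\xi\otimes k_\xi+k_\xi\otimes\xi),\qquad G_\xi(y)=\frac1{\sqrt n}\sum_j\sin(N_jy).
\]
The last sum runs over the $n$ waves of this generation that have direction $\xi$.

\subsubsection*{Third step: the frequencies}
The $N_j\ge2$ are increasing powers of $2$, chosen one after another. By Lemma \ref{onewave} and \eqref{env}, we can take each of them so large that
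\begin{equation}\label{match}
\begin{gathered}
\|W_{m+1}-\HH R_{m+1}\|_Y\le\eta2^{-m},\\
\|\B(U_{m+1},U_{m+1})-\B(U_m,U_m)-\HH R_m\|_Y\le\eta2^{-m}.
\end{gathered}
\end{equation}
We impose four further conditions, all of which hold when $N_j$ is large enough.
\begin{enumerate}
\item[(a)] $\|\nabla a_j\|_*\le\eta2^{-j}N_j$.
\item[(b)] If $j\ge2$, then $\|w_j(t)\|_\infty\le2^{-j}$ for $t\ge N_{j-1}^{-2}$.
\item[(c)] $\|w_j(t)\|_\infty\ge\frac1{10}N_j\|a_j\|_\infty+\sum_{i<j}\|w_i(0)\|_\infty+1$ for $N_j^{-2}\le t\le2N_j^{-2}$.
\item[(d)] Let $N$ be the first frequency of generation $m+1$. Then $2\pi\|\nabla b_\xi\|_\infty\le N$ for all $\xi$, and the $2\pi/N$-neighbourhood $A'$ of $A_{m+1}$ has measure at most $2^{-m}$.
\end{enumerate}

\begin{lemma}\label{lq}
For $2\le q<\infty$, we have $\|b_{m,\xi}\|_q^q\le C_q2^{-m}$.
\end{lemma}

\begin{proof}
The function $G_\xi$ has period $2\pi/N$. By Zygmund's inequality for lacunary series \cite[Chapter V, Theorem 8.20]{Zyg}, the mean of $|G_\xi|^q$ is at most $C_q$, independently of $n$.

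By (d), $|b_\xi(x)|\le1+|b_\xi(x+sk_\xi)|$ for $0\le s\le2\pi/N$. Average in $s$ and change variables to $x+sk_\xi$. This gives
\[
\int|b_\xi|^q|G_\xi(k_\xi\cdot x)|^qdx\le C_q\int_{A'}(1+|b_\xi|)^qdx.
\]
Let $y_m=2^m\|R_m\|_q^q$. Since $|b_\xi|\lesssim\zeta(1+|R_m|)^{1/2}$, the Cauchy--Schwarz inequality gives
\[
\|b_{m,\xi}\|_q^q\le C_q2^{-m}(1+\sqrt{y_m}).
\]
Combining the two bounds yields $y_{m+1}\le C_q(1+\sqrt{y_m})$. Hence $(y_m)$ is bounded.
\end{proof}

\subsection{End of the proof}
Let $U=\sum_jw_j$ and $c_{j,q}=\|a_j\|_q+\eta2^{-j}$. By (a) and \eqref{wave}, for $2\le q\le\infty$ and $0<r<1$,
\[
\|w_j(t)\|_q\le c_{j,q}N_je^{-N_j^2t},\qquad\|w_j(t)\|_{B^{-r,\infty}_\infty}\lesssim c_{j,\infty}N_j^{1-r}e^{-N_j^2t}.
\]
The second bound follows from $\|\Delta_iw_j(t)\|_\infty\lesssim c_{j,\infty}\min(2^i,N_j)e^{-N_j^2t}$.

Lemma \ref{lq} shows that $(c_{j,q})_j\in\ell^2$ for $q<\infty$. By \eqref{amp}, $c_{j,\infty}\le2\eta$ and $(c_{j,\infty})_j\in\ell^p$ for every $p>2$. Since the $N_j$ are lacunary, Schur's test gives, for $s>0$ and $1\le p\le\infty$,
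\[
\Big\|\sum_jc_j(N_j^2t)^se^{-N_j^2t}\Big\|_{L^p(dt/t)}\le C_s\|(c_j)\|_{\ell^p}.
\]
Apply this with $(s,p)=(\frac12,2)$, $(\frac{1-r}2,\frac2{1-r})$ and $(\frac12,\infty)$. We find that $U_m\to U$ in $L^2_1L^q$ for $2\le q<\infty$, that $U\in\mathcal P_{r,1}$ for $0<r<1$, and that
\begin{equation}\label{Usmall}
\sqrt t\,\|U(t)\|_\infty\le C\eta,\qquad\lim_{t\to0}\sqrt t\,\|U(t)\|_\infty=0 .
\end{equation}

On the other hand, (b) and (c) give $\|U(t)\|_\infty\ge N_j\|a_j\|_\infty/10$ on the disjoint intervals $[N_j^{-2},2N_j^{-2}]$. By \eqref{env}, $\sum_j\|a_j\|_\infty^2=\sum_{m,\xi}\|b_{m,\xi}\|_\infty^2=\infty$. Hence $U\notin L^2(]0,\tau[,L^\infty)$ for every $\tau>0$. All the waves are supported in one ball $B$.

Summing \eqref{match} and using $R_0=0$, we obtain $\|\B(U_m,U_m)-U_{m-1}\|_Y\le4\eta$. Since $U_m\otimes U_m\to U\otimes U$ in $L^1$, we can pass to the limit. Thus $\mathcal E=\B(U,U)-U$ satisfies $\|\mathcal E\|_Y\le4\eta$.

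Finally, we have
\[
\int_0^t(t-s)^{-1/2}s^{-1/2}\log(e/s)\,ds\lesssim\log(e/t).
\]
Together with \eqref{Usmall}, this gives
\[
\|\B(U,v)\|_Y+\|\B(v,U)\|_Y\lesssim\eta\|v\|_Y,\qquad\|\B(v,v')\|_Y\lesssim\|v\|_Y\|v'\|_Y .
\]
For small $\eta$, the contraction principle provides a solution of
\[
v=\mathcal E+\B(U,v)+\B(v,U)+\B(v,v),\qquad\|v\|_Y\le8\eta .
\]
Then $u=U+v$ satisfies $u=\B(u,u)$, so it is a mild solution with $u_0=0$. It is bounded away from $t=0$, hence smooth there.

Since $\|v(t)\|_*\le8\eta\log(e/t)$, the field $v$ belongs to $L^p_1(L^2\cap L^\infty)$ for every $p<\infty$. Properties (1), (2) and (3) therefore pass from $U$ to $u$, provided that $\eta$ is small in terms of $\varepsilon$. \qed

\end{document}
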